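\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[A short proof for the fourth moment error term]{A short proof of the bounds for the error term in the fourth moment of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Durkan, Paloj\"arvi and Trudgian proved that the error term in the fourth moment of $\zeta(1/2+it)$ satisfies $E_2(T)\ll T^{2/3}(\log T)^{10/3}$ and $\int_0^TE_2(t)^2\,dt\ll T^2(\log T)^8$. We obtain both estimates from one application of Motohashi's identity to a band-limited weight, with no saddle-point analysis. We also lower the power of the logarithm in their twelfth moment bound from $15$ to $14$.
\end{abstract}
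\maketitle

\section{Introduction}
\noindent
Let $E_2(T)$ be defined by
\begin{equation}\label{eq:def}
N(T):=\int_0^T|\zeta(1/2+it)|^4\,dt=TP_4(\log T)+E_2(T),
\end{equation}
where $P_4$ is the usual polynomial of degree four. The first power saving, $E_2(T)\ll T^{7/8+\varepsilon}$, is due to Heath-Brown \cite{HB4}. Using spectral theory, Ivi\'c and Motohashi \cite{IM94,IM95} reached
\[
E_2(T)\ll T^{2/3}(\log T)^{C_1},\qquad \int_0^TE_2(t)^2\,dt\ll T^2(\log T)^{C_2},
\]
and Motohashi \cite{MotB} gave the values $C_1=8$ and $C_2=22$. The best exponents known to us are those of Durkan, Paloj\"arvi and Trudgian \cite{DPT}. Our purpose is to give a simpler proof of their two theorems.

\begin{thm}\label{thm:1}
For $T\geq2$,
\[
E_2(T)\ll T^{2/3}(\log T)^{10/3}.
\]
\end{thm}

\begin{thm}\label{thm:2}
For $T\geq2$ and $0\leq A\leq2$,
\[
\int_0^T|E_2(t)|^A\,dt\ll T^{1+A/2}(\log T)^{4A}.
\]
\end{thm}

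The passage to higher moments can be shortened too, and it then gives a little more.

\begin{cor}\label{cor:1}
For $T\geq2$ and $4\leq k\leq12$,
\[
\int_0^T|\zeta(1/2+it)|^k\,dt\ll T^{1+(k-4)/8}(\log T)^{(5k-4)/4}.
\]
\end{cor}

\begin{remark}
At $k=12$ the logarithm has exponent $14$, against $15$ in \cite{DPT} and $17$ in \cite{HB12}. For $k>4$, de Faveri and Pandey \cite{FP} have recently saved a power of $T$ by other means, so the interest of Corollary \ref{cor:1} lies in its proof.
\end{remark}

The proof of Theorem \ref{thm:1} in \cite{DPT} starts from an asymptotic spectral expansion for the integral of a Gaussian average of $|\zeta|^4$. That expansion is derived from Motohashi's identity by a saddle-point analysis, for which see \cite{IM95} and \cite[Chapter 5]{MotB}. The Gaussian is then removed by a comparison of boundary integrals, and the result is summed over dyadic ranges of $T$. For Theorem \ref{thm:2}, \cite{DPT} also needs a sharper remainder in the expansion, an extension of a large sieve inequality from \cite{Mot92}, and an almost-orthogonality argument.

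We use none of these steps. We insert into the exact identity a weight which bounds $N(T)$ from one side, by monotonicity alone. Its Fourier transform has small support, so the hypergeometric transform in the identity is essentially a Mellin transform, and this is given by a gamma integral. The outcome is Lemma \ref{lem:2}, a bound for $\pm E_2(T)$ by an absolutely convergent series in the powers $T^{1/2-i\kappa_j}$. We estimate that series term by term for Theorem \ref{thm:1}, and in mean square for Theorem \ref{thm:2}.

Several ingredients are borrowed. Band-limited kernels that change sign at the origin come from Tauberian theory; we follow Debruyne \cite[Lemma 2.1]{Deb}. The study of the fourth moment through Mellin transforms goes back to Motohashi \cite{Mot95} and to Ivi\'c, Jutila and Motohashi \cite{IJM}. The quadratic transformation in Lemma \ref{lem:1} is also familiar from the work of Ivi\'c and Motohashi.

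Our spectral notation is that of \cite{MotB}. Let $\psi_j$ run through an orthonormal basis of Hecke--Maass cusp forms for $SL(2,\mathbb Z)$, with Laplace eigenvalues $1/4+\kappa_j^2$, Hecke series $H_j(s)$ and first Fourier coefficients $\rho_j(1)$. All the $\kappa_j$ exceed $1$. Put
\[
\alpha_j:=|\rho_j(1)|^2/\cosh(\pi\kappa_j),\qquad a_j:=\alpha_jH_j(1/2)^3.
\]
Katok and Sarnak \cite{KS} showed that $a_j\geq0$, and Ivi\'c \cite{Iv02} showed that, for $R\geq2$,
\begin{equation}\label{eq:moments}
\sum_{\kappa_j\leq R}a_j\ll R^2(\log R)^3,\qquad
\sum_{\kappa_j\leq R}\alpha_jH_j(1/2)^4\ll R^2(\log R)^6.
\end{equation}
These facts and Motohashi's identity are our only deep inputs, and \cite{DPT} depends on all of them as well. The second bound in \eqref{eq:moments} is not needed for Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:1}}

We first state Motohashi's identity; see \cite[Theorem 4.2]{MotB} or \cite[Theorem A]{BM}. Let $g$ be even, entire, real on $\mathbb R$, and rapidly decreasing in every horizontal strip. Write $\hat g(u)=\int_{\mathbb R}g(t)e^{iut}\,dt$ and, with $F$ the hypergeometric function,
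\begin{gather*}
\Xi(s):=\frac{\Gamma(s)^2}{\Gamma(2s)}\int_0^\infty
\frac{\hat g(\log(1+1/y))}{\sqrt{y(1+y)}}\,y^{-s}F(s,s;2s;-1/y)\,dy,\\
\Lambda(r):=\Re\left\{\left(1+\frac{i}{\sinh\pi r}\right)\Xi(1/2+ir)\right\}.
\end{gather*}
Then
\begin{multline}\label{eq:Mot}
\int_{\mathbb R}|\zeta(1/2+it)|^4g(t)\,dt
=\int_{\mathbb R}q(t)g(t)\,dt+\gamma_0g(i/2)+\gamma_1g'(i/2)\\
+\sum_{j\geq1}a_j\Lambda(\kappa_j)
+\frac1\pi\int_{\mathbb R}\frac{|\zeta(1/2+ir)|^6}{|\zeta(1+2ir)|^2}\Lambda(r)\,dr
+\sum_{\ell\geq1}\beta_\ell\,\Xi(2\ell).
\end{multline}
Here $\gamma_0$ and $\gamma_1$ are absolute constants. The number $\beta_\ell$ is a weighted sum of cubed central values of holomorphic forms of weight $4\ell$, and has polynomial growth in $\ell$ \cite[(2.29), (2.32)]{BM}. The function $q(t)$ is a fixed real linear combination of the real parts of $(\Gamma^{(a)}/\Gamma)^m(\Gamma^{(b)}/\Gamma)^n(1/2+it)$, with $am+bn\leq4$. Thus $q$ is even, and Stirling's formula gives
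\begin{equation}\label{eq:q}
q(t)\ll\log^4(2+|t|),\qquad M(T):=\int_0^Tq(t)\,dt=TP_4(\log T)+O(\log^4T),
\end{equation}
where $P_4$ is the polynomial in \eqref{eq:def}.

We now choose the weight. Fix an even Schwartz function $\phi\geq0$ of integral one whose Fourier transform is supported in $[-1,1]$. (One may normalise the square of the Fourier transform of an even bump function on $[-1/2,1/2]$.) Then $\omega(x):=x\phi(x-1)$ satisfies
\begin{equation}\label{eq:omega}
\int_{\mathbb R}\omega(x)\,dx=1,\qquad x\omega(x)\geq0,\qquad \hat\omega(v)=0\quad(|v|\geq1).
\end{equation}
Let $2\leq K\leq T^{1/2}$ and $\eta=\pm1/K$. Write $\lambda=1+\eta x$, and put
\[
g(t):=\int_{\mathbb R}\sgn(\lambda)\,\mathbf 1_{\{|t|\leq|\lambda|T\}}\,\omega(x)\,dx.
\]
For every even continuous $f$ of polynomial growth, Fubini's theorem gives
\begin{equation}\label{eq:fub}
\frac12\int_{\mathbb R}f(t)g(t)\,dt=\int_{\mathbb R}\left(\int_0^{\lambda T}f(t)\,dt\right)\omega(x)\,dx.
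\end{equation}
In particular $\hat g(u)=2Th(Tu)$, where
\[
h(v):=\int_{\mathbb R}\frac{\sin\lambda v}{v}\,\omega(x)\,dx=\frac{\Im\big(e^{iv}\hat\omega(\eta v)\big)}{v}
\]
does not depend on $T$. The last numerator is odd, and each of its derivatives is bounded uniformly in $\eta$. Hence $h$ is smooth, and
\begin{equation}\label{eq:h}
h(v)=0\quad(|v|\geq K),\qquad h^{(m)}(v)\ll(1+|v|)^{-1}\quad(0\leq m\leq3).
\end{equation}
By the Paley--Wiener theorem, $g$ is admissible in \eqref{eq:Mot}.

\begin{Lem}\label{lem:1}
Let $s=1/2+ir$ with $r$ real, and put $B(r):=|s|^{-3/2}\min(1,K/|s|)$. There is a function $b(r)\ll B(r)$, depending on $\eta$ but not on $T$, such that
\[
\Xi(s)=T^{1-s}\big\{b(r)+O(K^{-1/2}B(r))\big\}.
\]
Moreover, $\Xi(2\ell)\ll16^{-\ell}$ for integers $\ell\geq1$.
\end{Lem}

\begin{proof}
For the moment let $s$ be any number with $\Re s>0$. Substitute $y=(1-w)^2/(4w)$ with $0<w<1$, so that $\log(1+1/y)=4\artanh w$ and $|dy|/\sqrt{y(1+y)}=dw/w$. Gauss's quadratic transformation \cite[\S9.6]{Leb} reads
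\[
y^{-s}F(s,s;2s;-1/y)=(4w)^sF(1/2,s;s+1/2;w^2).
\]
Putting $w=v/(4T)$ and using the duplication formula, we get
\begin{equation}\label{eq:exact}
\Xi(s)=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+1/2)}(4T)^{1-s}\int_0^Kh(\theta(v))G(v)v^{s-1}\,dv,
\end{equation}
where $\theta(v)=4T\artanh(v/4T)\geq v$ and $G(v)=F(1/2,s;s+1/2;(v/4T)^2)$. Since $|s+m|\leq|s+m+1/2|$ for $m\geq0$, every coefficient of this hypergeometric series has modulus at most $1$. As $K^2\leq T$, we therefore have
\begin{equation}\label{eq:near}
\theta(v)-v\ll v/T,\qquad \theta'-1,\ \theta'',\ G-1,\ G',\ G''\ll1/T
\end{equation}
on $[0,K]$, uniformly in $s$. In particular $\Xi(2\ell)\ll T(K/4T)^{2\ell}\leq16^{-\ell}$.

Now let $s=1/2+ir$, and define $b(r)$ by
\[
b(r):=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+1/2)}4^{1-s}\int_0^\infty h(v)v^{s-1}\,dv.
\]
The factor before the integral is $O(|s|^{-1/2})$. By the definition of $h$ and absolute convergence,
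\[
\int_0^\infty h(v)v^{s-1}\,dv=\Gamma(s-1)\sin\frac{\pi(s-1)}2\int_{\mathbb R}\sgn(\lambda)|\lambda|^{1-s}\omega(x)\,dx.
\]
Here $\Gamma(s-1)\sin(\pi(s-1)/2)\ll|s|^{-1}$. The last integral is $O(1)$. It is also $O(K/|s|)$ by partial integration, since $|\lambda|^{2-s}/(\eta(2-s))$ is a primitive of $\sgn(\lambda)|\lambda|^{1-s}$ with respect to $x$. Thus $b(r)\ll B(r)$.

It remains to treat $\delta(v):=h(\theta(v))G(v)-h(v)$, which is smooth and vanishes for $v\geq K$. By \eqref{eq:h} and \eqref{eq:near}, we have $h^{(m)}(\theta(v))-h^{(m)}(v)\ll1/T$ for $m\leq2$, and hence $\delta,\delta''\ll1/T\leq K^{-2}$. Estimating trivially, or after two partial integrations, we obtain
\[
\int_0^K\delta(v)v^{s-1}\,dv\ll K^{-3/2}\min(1,K/|s|)^2\leq K^{-1/2}|s|^{1/2}B(r).
\]
With \eqref{eq:exact}, this proves the lemma.
\end{proof}

\begin{Lem}\label{lem:2}
For each $K\geq2$ there are complex numbers $c_j^\pm\ll B(\kappa_j)$ such that, for all $T\geq K^2$,
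\[
\pm E_2(T)\leq T^{1/2}\Big|\sum_{j\geq1}a_jc_j^\pm T^{-i\kappa_j}\Big|+O\big(TK^{-1}\log^4T\big).
\]
Moreover,
\begin{equation}\label{eq:sumB}
\sum_{j\geq1}a_jB(\kappa_j)\ll K^{1/2}\log^3K.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:moments}, the range $R\leq\kappa_j<2R$ contributes $\ll R^{1/2}\min(1,K/R)\log^3(2R)$ to \eqref{eq:sumB}. Summing over powers of two gives that estimate.

Take $\eta=\pm1/K$. The function $N$ is increasing on $\mathbb R$, so \eqref{eq:omega} shows that $\pm(N(\lambda T)-N(T))\omega(x)\geq0$ for every $x$. Integrating and using \eqref{eq:fub}, we find
\[
\pm N(T)\leq\pm\frac12\int_{\mathbb R}|\zeta(1/2+it)|^4g(t)\,dt.
\]
We evaluate the right-hand side by \eqref{eq:Mot}. First, \eqref{eq:q} and \eqref{eq:fub} give
\[
\frac12\int_{\mathbb R}q(t)g(t)\,dt=\int_{\mathbb R}M(T+\eta xT)\omega(x)\,dx=TP_4(\log T)+O(TK^{-1}\log^4T).
\]
Next, $g(z)=\frac2\pi\int_0^Kh(v)\cos(vz/T)\,dv$, so $g(i/2)$ and $g'(i/2)$ are $O(\log K)$. By Lemma \ref{lem:1}, the sum over $\ell$ is $O(1)$, and
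\[
\Lambda(r)\ll T^{1/2}(1+|r|^{-1})(1+|r|)^{-3/2}.
\]
We have the classical bounds $1/\zeta(1+2ir)\ll\min(|r|,\log(2+|r|))$ and $\int_0^R|\zeta(1/2+ir)|^6\,dr\ll R^{4/3+\varepsilon}$, the latter from Weyl's bound and the Hardy--Littlewood fourth moment bound. Hence the integral over $r$ is $O(T^{1/2})$. Finally, Lemma \ref{lem:1} and \eqref{eq:sumB} give
\[
\frac12\sum_ja_j\Lambda(\kappa_j)=T^{1/2}\,\Re\sum_ja_jc_j^\pm T^{-i\kappa_j}+O(T^{1/2}\log^3K),
\]
with $c_j^\pm=\frac12(1+i/\sinh\pi\kappa_j)b(\kappa_j)$. Since $T^{1/2}\leq T/K$, all the errors are acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:2},
\[
E_2(T)\ll T^{1/2}K^{1/2}\log^3T+TK^{-1}\log^4T\qquad(2\leq K\leq T^{1/2}).
\]
For large $T$ we may take $K=T^{1/3}(\log T)^{2/3}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:2} and Corollary \ref{cor:1}}

For the mean square we need the second moment of $H_j(1/2)$ in intervals of length one. The bound below is implicit in the large sieve inequalities \cite[Corollary 1]{Mot92} and \cite[Lemma 3]{DPT}. We prove it directly from Bessel's inequality, in the spirit of the known bounds for periods over closed geodesics (see \cite{Rez} and the references there).

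\begin{Lem}\label{lem:3}
For integers $n\geq1$,
\[
\sum_{n\leq\kappa_j<n+1}\alpha_jH_j(1/2)^2\ll n\log(2n).
\]
\end{Lem}

\begin{proof}
We may assume that $n$ is large. We need only consider even $\psi_j$, since $H_j(1/2)=0$ for odd forms. Put
\[
V_j(t):=\int_0^\infty\psi_j(ty+iy)\,\frac{dy}y\qquad(t\in\mathbb R).
\]
The integral converges rapidly at both ends, because $\psi_j$ is cuspidal. Hecke's integral representation gives
\[
V_j(0)=\frac{\rho_j(1)}{2\sqrt\pi}\,|\Gamma(1/4+i\kappa_j/2)|^2H_j(1/2),
\]
so that $|V_j(0)|^2\asymp\alpha_jH_j(1/2)^2/\kappa_j$. It is therefore enough to show that the sum of $|V_j(0)|^2$ over our range is $O(\log n)$.

Dilations are hyperbolic isometries, so $V_j(x/y)$ is a Laplace eigenfunction. That is, $((1+t^2)V_j')'+(1/4+\kappa_j^2)V_j=0$. Consequently the even function $W(\tau):=(\cosh\tau)^{1/2}V_j(\sinh\tau)$ satisfies $W''+\kappa_j^2W=W/(4\cosh^2\tau)$, whence
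\[
W(\tau)=V_j(0)\cos\kappa_j\tau+\frac1{4\kappa_j}\int_0^\tau\frac{\sin\kappa_j(\tau-\sigma)}{\cosh^2\sigma}\,W(\sigma)\,d\sigma.
\]
For $|\tau|\leq1$, this gives first $W(\tau)\ll|V_j(0)|$ and then $W(\tau)=V_j(0)(\cos\kappa_j\tau+O(1/n))$.

Fix a smooth even $\chi\geq0$ of integral one supported in $[-1/3,1/3]$, and define $f$ by
\[
f(\sinh\tau):=\chi(\tau)(\cosh\tau)^{-1/2}\cos n\tau.
\]
Then $f$ is even and supported in $[-1/2,1/2]$, with $f\ll1$ and $f'\ll n$. For $n\leq\kappa_j<n+1$,
\[
I_j:=\int_{\mathbb R}V_j(t)f(t)\,dt
=V_j(0)\left(\frac12\int_{\mathbb R}\chi(\tau)\cos((\kappa_j-n)\tau)\,d\tau+O(1/n)\right),
\]
and so $|I_j|\gg|V_j(0)|$.

On the other hand, let $z=x+iy$ and $d\mu=y^{-2}dx\,dy$, and let $\mathcal F$ be the standard fundamental domain. Since $\psi_j(z)f(x/y)$ is invariant under $z\mapsto-1/z$,
\[
I_j=2\int_{|z|\geq1}\psi_j(z)f(x/y)\,d\mu=2\int_{\mathcal F}\psi_j(z)\Phi(z)\,d\mu.
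\]
Here $\Phi(z)=f(x/y)$ for $y<1$, while for $y\geq1$
\[
\Phi(z)=\sum_{m\in\mathbb Z}f\Big(\frac{x+m}y\Big)-y\hat f(0)=y\sum_{l\neq0}\hat f(2\pi ly)e^{-2\pi ilx}.
\]
The constant term could be removed because $\psi_j$ is cuspidal. By Bessel's inequality and Parseval's identity,
\[
\sum_j|I_j|^2\ll1+\sum_{l\neq0}\int_1^\infty|\hat f(2\pi ly)|^2\,dy
\ll1+\int_{\mathbb R}|\hat f(\xi)|^2\log(2+|\xi|)\,d\xi.
\]
As $\log(2+|\xi|)\ll\log n+\xi^2/n^2$, Plancherel's theorem bounds this by $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For any absolutely summable sequence $(d_j)$ we have Gallagher's inequality \cite{Gal}
\[
\int_T^{2T}\Big|\sum_jd_jt^{-i\kappa_j}\Big|^2\frac{dt}t\ll\sum_{n\geq1}\Big(\sum_{n\leq\kappa_j<n+1}|d_j|\Big)^2.
\]
To see this, put $t=Te^u$, insert the weight $u^{-2}\sin^2(u/2)$, extend the integral to $\mathbb R$ and expand the square. Only pairs with $|\kappa_j-\kappa_m|\leq1$ survive.

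Let $T\geq4$, and apply Lemma \ref{lem:2} with the same $K=T^{1/2}$ at every $t\in[T,2T]$. We obtain
\[
\int_T^{2T}E_2(t)^2\,dt\ll T^2\sum_{n\geq1}\frac{\min(1,K/n)^2}{n^3}\Big(\sum_{n\leq\kappa_j<n+1}a_j\Big)^2+T^2\log^8T.
\]
As in \cite{DPT}, we split the cube between the second and fourth moments. Cauchy's inequality and Lemma \ref{lem:3} give
\[
\Big(\sum_{n\leq\kappa_j<n+1}a_j\Big)^2\ll n\log(2n)\sum_{n\leq\kappa_j<n+1}\alpha_jH_j(1/2)^4.
\]
By \eqref{eq:moments}, the range $R\leq n<2R$ thus contributes $\ll\min(1,K/R)^2\log^7(2R)$ to the sum over $n$, and the whole sum is $O(\log^8T)$. Summation over dyadic intervals proves the case $A=2$, and H\"older's inequality gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
By H\"older's inequality and $N(T)\ll T\log^4T$, it suffices to take $k=12$. Let $T$ be a large integer. By \eqref{eq:def}, on $[1,T]$ we have $E_2'\geq-L$ for some positive $L\ll\log^4T$, and hence $|E_2'|\leq E_2'+2L$. Since $|a-b|^3\leq4|a^3-b^3|$ for real $a$ and $b$,
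\begin{align*}
\sum_{1\leq n<T}|E_2(n+1)-E_2(n)|^3&\leq12\int_1^TE_2(t)^2|E_2'(t)|\,dt\\
&\leq4E_2(T)^3-4E_2(1)^3+24L\int_1^TE_2(t)^2\,dt.
\end{align*}
By Theorems \ref{thm:1} and \ref{thm:2}, this is $O(T^2\log^{12}T)$. The numbers
\[
J_n:=N(n+1)-N(n)=E_2(n+1)-E_2(n)+O(\log^4T)
\]
therefore satisfy $\sum_{1\leq n<T}J_n^3\ll T^2\log^{12}T$. We now use the standard inequality \cite[(4.5)]{IM94}
\[
|\zeta(1/2+it)|^4\ll(\log t)\Big(1+\int_{t-1/3}^{t+1/3}|\zeta(1/2+iu)|^4\,du\Big)\qquad(t\geq2).
\]
For $2\leq n<T-1$ it gives
\[
\int_n^{n+1}|\zeta(1/2+it)|^{12}\,dt\ll J_n(1+J_{n-1}+J_n+J_{n+1})^2\log^2T.
\]
Summing over $n$, we obtain the bound $T^2\log^{14}T$.
\end{proof}

\section{Discussion}

In Theorem \ref{thm:1} the exponent $10/3=(4+2\cdot3)/3$ has two sources: the four logarithms in the main term of \eqref{eq:def}, and the three in the cubic moment. Both powers are sharp, the second by the asymptotic formula in \cite{Iv02}. To do better from Lemma \ref{lem:2}, one would have to find cancellation in the sum over $\kappa_j$.

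The condition $K\leq T^{1/2}$ is what allowed us to replace $\theta(v)$ by $v$ and $G(v)$ by $1$ with crude estimates. It leaves ample room in Theorem \ref{thm:1}. In Theorem \ref{thm:2} it is just sufficient, as the error term of Lemma \ref{lem:2} then contributes $T^2\log^8T$. A smaller value of $C_2$ by this route would need both a wider range of $K$ and a better mean-square bound for the cubic moment in intervals of length one. We have not pursued this.

\end{document}
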